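# A short proof of the Balázs–Quastel–Seppäläinen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balázs, Quastel and Seppäläinen proved that the stationary KPZ equation has height variance of order $t^{2/3}$, and that the $m$-th moment of its two-point function is of order $t^{2m/3}$ for $1\le m<3$. We give a short proof of the whole theorem, with explicit constants. The log-Laplace transform of the polymer endpoint is a parabola, plus the initial Brownian motion, plus an error of the size of the height fluctuations. It is convex and Brownian motion is not, which gives the lower bound in a few lines. The same decomposition gives the upper bounds.

## 1. The theorem

Let $\xi$ be space-time white noise, and let $B$ be an independent standard two-sided Brownian motion with $B(0)=0$. Let $Z$ be the mild solution of
$$\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,x)=e^{B(x)}.$$
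Then $h=\log Z$ is the Hopf–Cole solution of the KPZ equation. Its distributional derivative $u=\partial_xh$ is the stationary solution of the stochastic Burgers equation. The sign convention $h=-\log Z$ of [BQS] changes none of the statements in the theorem. General coefficients follow by scaling (Section 6).

**Theorem** ([BQS, Theorems 1.2 and 1.7, Proposition 1.6], here with explicit constants).

**(a)** For each $t>0$ there is a unique probability measure $S(t,dx)$ such that, for all $\varphi,\psi\in C_c^\infty(\mathbb R)$,
$$E\big[\langle\varphi,u(t)\rangle\langle\psi,u(0)\rangle\big]=\iint\varphi(z)\psi(z-x)\,dz\,S(t,dx).\tag{1}$$
It is symmetric, and
$$\operatorname{Var}h(t,x)=\int\max(|x|,|y|)\,S(t,dy).\tag{2}$$
In particular, $\operatorname{Var}h(t,x)$ is even in $x$, nondecreasing in $|x|$, and at least $|x|$.

**(b)** For $t\ge1$,
$$\tfrac1{100}\,t^{2/3}\le\operatorname{Var}h(t,0)\le4\,t^{2/3}.$$

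**(c)** For $t\ge1$ and $1\le m<3$,
$$\big(\tfrac1{100}\,t^{2/3}\big)^m\le\int|x|^m\,S(t,dx)\le\frac{3}{3-m}\big(10\,t^{2/3}\big)^m.$$
In particular, the diffusivity $D(t)=t^{-1}\int x^2S(t,dx)$ lies between $10^{-4}t^{1/3}$ and $300\,t^{1/3}$.

**(d)** For $t\ge1$ and $1<m<3$, the two bounds in (c) also hold for
$$\frac{m(m-1)}2\int|x|^{m-2}\big[\operatorname{Var}h(t,x)-|x|\big]\,dx.$$

All the lower bounds hold for every $t>0$, and also for $m\ge3$.

### Previous proofs

The original proof [BQS] estimates a second class particle in the weakly asymmetric exclusion process by couplings, and then passes to the continuum limit. Moreno Flores, Seppäläinen and Valkó [MSV] recovered the exponent from a semi-discrete polymer. Exact formulas give finer information, including the limit law [BCFV], with much more work.

The simplest proof I know of is by Gu and Komorowski [GK], who work directly in the continuum. Their theorem is (b), with unspecified constants. Their estimates also cover the moments $m\le2$, but they do not treat $2<m<3$. The proof has three parts.

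- A variance identity is proved by Gaussian integration by parts. It needs a decorrelation statement, proved in an appendix from the Clark–Ocone formula and bounds on Malliavin derivatives.
- The upper bound uses shear invariance and convexity in the drift of the initial data.
- The lower bound adapts the coupling argument of [BQS]. It uses the variance identity, a further solution with drift on a finite interval, a comparison lemma involving an auxiliary exponential variable, a Girsanov estimate, and the tuning of several parameters.

### What is new

1. **The lower bound.** In [GK], shear invariance is used as an identity in law, one drift at a time. Lemma 1 keeps it as a pathwise decomposition, with the same Brownian motion for every drift. One second difference then gives the lower bound. This replaces the whole coupling and Girsanov argument. It uses neither the upper bound, nor the variance identity, nor the invariance of Brownian motion. To my knowledge this argument is new.

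2. **No decorrelation estimate.** The appendices of [BQS] and [GK] are replaced by the standard fact that translations of white noise are mixing. Its short proof is included.

3. **The full range of moments.** The upper bounds for all $m<3$ follow from Lemma 1 and the variance identity by the inequalities of Jensen and Chebyshev.

The other ideas are known. Identity (2) is from [BQS]. Its polymer interpretation by Gaussian integration by parts, which we reprove, is from [GK] and [LP], following [P] and a prediction in [MT]. Convexity is used for the upper bound in [GK], following [SV, NS]. Cubic tail bounds from Chebyshev's inequality go back to [CG]. The balance $\sqrt x\approx x^2/t$ is the classical heuristic for the exponent [HHF].

## 2. Standard facts and notation

Fix $t>0$. Write $h(x)=h(t,x)$ and $p(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. Write the Green's function of the stochastic heat equation from $(0,y)$ to $(t,x)$ as $p(x-y)A(x,y)$. We use three standard facts.

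**(F1) Linearity and positivity.** The field $A$ is continuous, strictly positive, and a function of $\xi$ alone. It satisfies $EA(0,0)=1$ and $E[A(0,0)^{-1}]<\infty$, and
$$e^{h(x)}=\int p(x-y)A(x,y)e^{B(y)}\,dy.$$
See [AKQ] and [AJRS, Section 2 and Appendix A]. For the negative moment, see [MF, Theorem 1].

**(F2) Symmetries.** Translating $\xi$ in space by $a$ turns $A(x,y)$ into $A(x+a,y+a)$. The process $y\mapsto A(0,y)$ is stationary, and its law is invariant under $y\mapsto-y$.

See [ACQ, Proposition 1.4] and [AJRS, Section 2]. Stationarity holds because the sheared noise $\xi(r,z+a(1-r/t))$ is again white noise, and it turns $A(0,y)$ into $A(0,y+a)$.

**(F3) Invariance.** The process $h(x)-h(0)$ is a standard two-sided Brownian motion [BG, FQ]. We use only that its variance is $|x|$.

These are fixed-time facts, with no estimate on growth in $t$. The proof in [GK] likewise starts from the Green's function, its symmetries, positive and negative moment bounds, and (F3).

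By Jensen's inequality,
$$Ee^{\pm h(0)}\le E[A(0,0)^{\pm1}]\int p(y)e^{|y|/2}\,dy<\infty .$$
Hence
$$s:=\sqrt{\operatorname{Var}h(0)}<\infty.$$

Define the polymer endpoint distributions, which are random probability measures, by
$$Q_x(dy)=p(x-y)A(x,y)e^{B(y)-h(x)}\,dy,\qquad Q=Q_0 .$$
Let $X$ be a random variable with law $EQ$. By (F2), $X$ is symmetric.

Let $\tau_x$ be the measure-preserving shift $(\xi,B)\mapsto(\xi(\cdot,x+\cdot),\,B(x+\cdot)-B(x))$. Substituting $y=x+z$ in (F1) and using (F2), we get
$$N(x):=h(x)-B(x)=h(0)\circ\tau_x,\qquad EQ_x=\text{the law of }x+X.\tag{3}$$

## 3. The decomposition and the lower bound

Let
$$K(x)=\log\int e^{xy/t}\,Q(dy).$$

**Lemma 1.** There are random variables $M(x)$, each with mean $0$ and variance $s^2$, such that for every $x$, almost surely,
$$K(x)=\frac{x^2}{2t}+B(x)+M(x)-M(0).$$

*Proof.* We have $e^{xy/t}p(y)=e^{x^2/2t}p(y-x)$. Substituting $y=x+z$ gives
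$$K(x)=\frac{x^2}{2t}+B(x)+\log\int p(z)\,A(0,x+z)\,e^{B(x+z)-B(x)}\,dz\;-\;h(0).$$
The process $A(0,\cdot)$ is stationary, $B$ has stationary increments, and the two are independent. So the logarithm has the same law as $h(0)$. It equals $h(0)$ when $x=0$. Let $M(x)$ be this logarithm minus $Eh(0)$. ∎

**Proof of the lower bound in (b).** Let $x>0$ and put $Y=-B(x)-B(-x)$, a centered Gaussian variable of variance $2x$. Since $K$ is convex and $K(0)=0$, we have $K(x)+K(-x)\ge0$. By Lemma 1, this says
$$Y\le\frac{x^2}t+M(x)+M(-x)-2M(0).$$
Take positive parts and then $L^2$ norms. Since $\|Y^+\|_2=\sqrt x$,
$$\sqrt x\le\frac{x^2}t+4s.\tag{4}$$
Choosing $x=t^{2/3}/4$ gives $s\ge\frac7{64}t^{1/3}>\frac1{10}t^{1/3}$ for every $t>0$. ∎

## 4. The variance identity

We prove (a), with $S(t,\cdot)$ the law of $X$.

**Integration by parts.** Let $f$ be bounded and measurable with compact support, and let $F(y)=\int_0^yf$. Replacing $B$ by $B+\varepsilon F$ adds $\log\int e^{\varepsilon F}dQ_x$ to $h(x)$. So the Cameron–Martin formula gives
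$$E\Big[h(x)\,e^{\varepsilon\int f\,dB-\frac{\varepsilon^2}2\int f^2}\Big]=Eh(x)+E\log\int e^{\varepsilon F}\,dQ_x .$$
We may differentiate at $\varepsilon=0$, because $h(x)\in L^2$ and $F$ is bounded. By (3),
$$E\Big[h(x)\int f\,dB\Big]=EF(x+X).\tag{5}$$

**Proof of (1).** Take $f=\psi$, so that $\int f\,dB=\langle\psi,u(0)\rangle$, and integrate (5) against $-\varphi'(x)\,dx$. Fubini's theorem applies because $\|h(x)\|_2$ is locally bounded, by (3). We obtain
$$E\big[\langle\varphi,u(t)\rangle\langle\psi,u(0)\rangle\big]=E\int\varphi(x)\psi(x+X)\,dx.$$
This is (1), since $X$ is symmetric. Formula (1) determines $\psi*S(t,\cdot)$ for every $\psi$, so $S(t,\cdot)$ is unique.

**Proof of (2).** Fix $x$ and put
$$d=E\big[\,|X\pm x|-|X|\,\big]=E(|x|-|X|)^+ .$$
The two signs give the same value by symmetry, and averaging them gives the last expression.

Take $f=\mathbf 1_{[0,x]}$ if $x\ge0$, and $f=-\mathbf 1_{[x,0]}$ otherwise. Then $\int f\,dB=B(x)$ and $F(y)=\frac12(|x|+|y|-|y-x|)$. Applying (5) at the points $x$ and $0$ gives
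$$\operatorname{Cov}(h(x),B(x))=\tfrac12(|x|+d),\qquad\operatorname{Cov}(h(0),B(x))=\tfrac12(|x|-d).$$
Now expand the variances of $N(x)=h(x)-B(x)$ and of $N(x)-N(0)=[h(x)-h(0)]-B(x)$. Using (3) and (F3),
$$s^2=\operatorname{Var}h(x)-d,\tag{6}$$
$$\|N(x)-N(0)\|_2^2=2|x|-2d=2E\min(|x|,|X|).\tag{7}$$

The left side of (7) tends to $2s^2$ as $x\to\infty$. To see this, let $g_L$ be the conditional expectation of $h(0)$ given $\xi$ and $B$ on the spatial interval $[-L,L]$. By martingale convergence, $g_L\to h(0)$ in $L^2$. For $x>2L$, the variables $g_L$ and $g_L\circ\tau_x$ are independent and have the same law. Hence, by (3),
$$\Big|\,\|N(x)-N(0)\|_2-\sqrt{2\operatorname{Var}g_L}\,\Big|\le2\|h(0)-g_L\|_2 .$$
Letting $x\to\infty$ and then $L\to\infty$ proves the claim.

Monotone convergence in (7) now gives
$$s^2=E|X|.\tag{8}$$
Then (6) gives $\operatorname{Var}h(x)=E|X|+d=E\max(|x|,|X|)$, which is (2). ∎

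## 5. The upper bounds and the moments

**Proof of the upper bound in (b).** Let $t\ge1$ and $x>0$. By Jensen's inequality,
$$\frac xt\int|y|\,Q(dy)\le\log\big(e^{K(x)}+e^{K(-x)}\big)\le\log2+\frac{K(x)+K(-x)}2+\frac{|K(x)-K(-x)|}2 .$$
By Lemma 1, $EK(\pm x)=x^2/2t$ and $\|K(x)-K(-x)\|_2\le\sqrt{2x}+2s$. Taking expectations and using (8),
$$\frac xt\,s^2\le\log2+\frac{x^2}{2t}+\sqrt{\frac x2}+s .$$
Choose $x=t^{2/3}$ and write $s=rt^{1/3}$. Since $\log2+\frac12+\frac1{\sqrt2}<2$, we get $r^2\le2+r$. Hence $r\le2$. ∎

**Proof of (c).** For all $m\ge1$ and $t>0$, Jensen's inequality, (8) and Section 3 give
$$E|X|^m\ge s^{2m}\ge(t^{2/3}/100)^m.$$

For the upper bound, let $t\ge1$ and $x\ge t^{2/3}$, and put $R=K(x)-x^2/2t$. By Lemma 1 and (b),
$$\|R\|_2\le\sqrt x+2s\le5\sqrt x.$$
Markov's inequality for the measure $Q$ gives
$$Q\big((x,\infty)\big)\le e^{K(x)-x^2/t}=e^{R-x^2/2t}.$$
Split according to whether $R\le x^2/4t$. Chebyshev's inequality and the bound $e^{-v}\le v^{-2}$ for $v>0$ give
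$$P(X>x)\le e^{-x^2/4t}+P\big(R>x^2/4t\big)\le\frac{16t^2}{x^4}(1+25x)\le\frac{416\,t^2}{x^3}.$$
Put $\ell=10\,t^{2/3}$. By symmetry, $P(|X|>x)\le(\ell/x)^3$ for $x\ge\ell$. So for $1\le m<3$,
$$E|X|^m\le\ell^m+\int_\ell^\infty mx^{m-1}(\ell/x)^3\,dx=\frac{3\,\ell^m}{3-m}.\qquad∎$$

**Proof of (d).** By (2), $\operatorname{Var}h(x)-|x|=E(|X|-|x|)^+$. For every $m>1$, Tonelli's theorem gives
$$\int|x|^{m-2}\big[\operatorname{Var}h(x)-|x|\big]\,dx=\frac{2}{m(m-1)}\,E|X|^m .$$
Now apply (c). This completes the proof of the theorem. ∎

## 6. General coefficients

Let $\nu>0$ and $\lambda,\sigma\ne0$. Let $H$ be the equilibrium Hopf–Cole solution of
$$\partial_tH=-\lambda(\partial_xH)^2+\nu\,\partial_x^2H+\sigma\dot W .$$
This means that $H=-\frac\nu\lambda\log\mathcal Z$, where $\partial_t\mathcal Z=\nu\,\partial_x^2\mathcal Z-\frac{\lambda\sigma}\nu\mathcal Z\dot W$, and that $H(0,\cdot)$ is a Brownian motion of variance $\chi|x|$ with $\chi=\sigma^2/2\nu$. Put
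$$a=\frac{\lambda^2\sigma^2}{2\nu^3},\qquad b=2\nu a^2 .$$
The function $Z(bt,ax)$ solves the stochastic heat equation with diffusion coefficient $b/2a^2=\nu$ and noise strength $\sqrt{b/a}=|\lambda\sigma|/\nu$. Also $\nu^2a/\lambda^2=\chi$. Hence $H(t,x)$ has the law of $-\frac\nu\lambda h(bt,ax)$, as a process.

So the theorem holds for $\chi^{-1}\operatorname{Var}H(t,x)$ and for $\chi^{-1}$ times the correlation measure of $\partial_xH$, with two replacements:

- the condition $t\ge1$ becomes $t\ge1/b=2\nu^5\sigma^{-4}\lambda^{-4}$;
- the length $t^{2/3}$ becomes $(bt)^{2/3}/a=(2\lambda^2\sigma^2/\nu)^{1/3}\,t^{2/3}$.

The $m$-th moment of the correlation measure is therefore of order
$$|\sigma|^{2+2m/3}\,\nu^{-1-m/3}\,|\lambda|^{2m/3}\,t^{2m/3}.$$
This dependence on the coefficients, the time threshold, and the factor $1/[m(m-1)(3-m)]$ in the upper bound of (d) all agree with [BQS, Remark 1.3].

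The proofs in [BQS] are written for $\lambda=\nu=\frac12$ and $\sigma=1$, where $\chi=1$. For other coefficients, their statements must be read with the equilibrium normalization above. In particular, $|x|$ becomes $\chi|x|$.

## 7. Two remarks

Neither remark is used in the proof above.

**The lower bound is general.** Apart from finiteness of the variance, Section 3 uses only that $A(0,\cdot)$ is positive, stationary and independent of $B$. So it applies to any noise whose Green's function has these properties. It also applies to the initial data $\beta B$ for any $\beta>0$, which is not in equilibrium unless $\beta=1$. In that case (4) becomes $\beta\sqrt x\le x^2/t+4s$. Taking $x=(\beta t)^{2/3}/4$ gives
$$\operatorname{Var}h(t,0)\ge\tfrac1{100}\,\beta^{8/3}t^{2/3}\qquad\text{for all }t>0.$$

**One lower constant for all $m$.** Our lower constants are uniform for $m<3$. For larger $m$ we used Jensen's inequality, as [BQS] do, and this gives a constant that decays with $m$. Their statement could also be read as asserting one constant for all $m\ge1$. That is true as well. It suffices to show that $P(X>w)\ge c$ for $t\ge1$, where $w=32\,t^{2/3}$ and $c>0$ is absolute, because then $E|X|^m\ge c\,32^mt^{2m/3}$.

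Let $\widetilde Q(dy)=e^{3wy/t-K(3w)}Q(dy)$. The substitution in Lemma 1 shows that $E\widetilde Q$ is the law of $3w+X$. Put $I=[-w,w]$ and $J=[2w,4w]$. By (b) and (8), $P(|X|>w)\le\frac18$. So, by Markov's inequality, with probability at least $\frac12$ we have both $Q(I)\ge\frac12$ and $\widetilde Q(J)\ge\frac12$. On this event $\widetilde Q(J)\ge\widetilde Q(I)$, which gives $e^{15w^2/t}Q(J)\ge Q(I)\ge\frac12$.

Let $f=(15w/t)\mathbf 1_{[w,2w]}$ and $F(y)=\int_0^yf$. Replacing $B$ by $B+F$ turns $Q$ into the normalization of $e^FQ$. On the event above, this measure gives $(w,\infty)$ mass at least $\frac13$. The Cameron–Martin formula and the Cauchy–Schwarz inequality yield
$$\tfrac16\le e^{\frac12\int f^2}\,P(X>w)^{1/2}.$$
Since $\int f^2=225\cdot32^3$ does not depend on $t$, the claim follows.

## References

- **[ACQ]** G. Amir, I. Corwin, J. Quastel, Probability distribution of the free energy of the continuum directed random polymer in 1+1 dimensions, *Comm. Pure Appl. Math.* 64 (2011), 466–537.
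- **[AJRS]** T. Alberts, C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, The Green's function of the parabolic Anderson model and the continuum directed polymer, arXiv:2208.11255.
- **[AKQ]** T. Alberts, K. Khanin, J. Quastel, The continuum directed random polymer, *J. Stat. Phys.* 154 (2014), 305–326.
- **[BCFV]** A. Borodin, I. Corwin, P. Ferrari, B. Vető, Height fluctuations for the stationary KPZ equation, *Math. Phys. Anal. Geom.* 18 (2015), art. 20.
- **[BG]** L. Bertini, G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, *Comm. Math. Phys.* 183 (1997), 571–607.
- **[BQS]** M. Balázs, J. Quastel, T. Seppäläinen, Scaling exponent for the Hopf–Cole solution of KPZ/Stochastic Burgers, arXiv:0909.4816. Published as: Fluctuation exponent of the KPZ/stochastic Burgers equation, *J. Amer. Math. Soc.* 24 (2011), 683–708. Numbering follows the arXiv version.
- **[CG]** E. Cator, P. Groeneboom, Second class particles and cube root asymptotics for Hammersley's process, *Ann. Probab.* 34 (2006), 1273–1295.
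- **[FQ]** T. Funaki, J. Quastel, KPZ equation, its renormalization and invariant measures, *Stoch. Partial Differ. Equ. Anal. Comput.* 3 (2015), 159–220.
- **[GK]** Y. Gu, T. Komorowski, Another look at the Balázs–Quastel–Seppäläinen theorem, *Trans. Amer. Math. Soc.* 376 (2023), 2947–2962.
- **[HHF]** D. Huse, C. Henley, D. Fisher, Huse, Henley, and Fisher respond, *Phys. Rev. Lett.* 55 (1985), 2924.
- **[LP]** S. López, L. Pimentel, On the two-point function of the one-dimensional KPZ equation, arXiv:2208.14987.
- **[MF]** G. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, *Ann. Probab.* 42 (2014), 1635–1643.
- **[MSV]** G. Moreno Flores, T. Seppäläinen, B. Valkó, Fluctuation exponents for directed polymers in the intermediate disorder regime, *Electron. J. Probab.* 19 (2014), no. 89.
- **[MT]** C. Maes, T. Thiery, Midpoint distribution of directed polymers in the stationary regime: exact result through linear response, *J. Stat. Phys.* 168 (2017), 937–963.
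- **[NS]** C. Noack, P. Sosoe, Central moments of the free energy of the stationary O'Connell–Yor polymer, *Ann. Appl. Probab.* 32 (2022).
- **[P]** L. Pimentel, Integration by parts and the KPZ two-point function, *Ann. Probab.* 50 (2022), 1755–1780.
- **[SV]** T. Seppäläinen, B. Valkó, Bounds for scaling exponents for a 1+1 dimensional directed polymer in a Brownian environment, *ALEA* 7 (2010), 451–476.
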